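# A short proof of the Doron–Shelah dichotomy for quantifiers on finite models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doron and Shelah proved that quantification over the isomorphic copies of a relation on finite universes either reduces to quantification over sets and injections of bounded size, or interprets arbitrarily long initial segments of arithmetic. We give a short elementary proof, for all arities and with the original size bounds. Its core is a three-step induction using only greedy choices and the pigeonhole principle. We also prove what we need from Shelah's earlier analysis, which the original proof quotes.

## 1. Introduction

### The theorem

Fix $n\ge1$ and a family $\mathfrak R$ of finite nonempty structures $(U,R)$ with $R\subseteq U^n$. A *copy* of $R$ is its image $\pi R$ under a permutation $\pi$ of $U$. The quantifier $Q_{\mathfrak R}$ ranges over these copies.

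An *injection* is a partial one-to-one map from $U$ to $U$, viewed as a binary relation. Its *size* is the size of its domain. Sets and elements can be coded by injections, using identity maps.

A collection of relations on the universes of $\mathfrak R$ is *uniformly definable* from objects of given kinds if there is a finite list of first-order formulas such that each relation is defined by one of them. The relation symbols are interpreted by suitable objects of those kinds, and elements of $U$ are allowed as parameters. Uniform definitions can be composed. When $|U|\ge2$ the list can be merged into one formula, by letting equalities between extra parameters select the case.

Elements $a,b$ are *twins* if the transposition $(a\,b)$ preserves $R$. This is a uniformly definable equivalence relation. A *support* of $R$ is a set $S$ such that every permutation fixing $S$ pointwise preserves $R$. Equivalently, $U\setminus S$ lies in one twin class. Let $s=s(R)$ be the least size of a support, and let $t$ be the number of twin classes.

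For $a\notin A\subseteq U$, the *type* $\operatorname{tp}_R(a/A)$ is the set of atomic formulas in one variable, with parameters from $A$, that $a$ satisfies. The size bounds in the theorem are Shelah's invariants [S]:
$$\lambda_0=\min\bigl(s,\lfloor |U|/2\rfloor\bigr),\qquad 
\lambda_1=\max_{A\subseteq U}\bigl|\{\operatorname{tp}_R(a/A):a\in U\setminus A\}\bigr|.$$

**Theorem 1 (Doron–Shelah).** *Exactly one of the following holds.*

1. *$R$ is uniformly definable from sets of size at most $\lambda_0$ and injections of size at most $\lambda_1$.*
2. *There is a formula $\theta(x,y,z)$ with the following property. For every $q\ge1$ there are $(U,R)\in\mathfrak R$ and a $q$-element set $P\subseteq U$ such that $\theta$ defines every ternary relation on $P$ from suitable copies of $R$.*

*Neither alternative needs element parameters.*

A definition of $R$ also defines its copies, after permuting the objects used. So (1) says
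$$Q_{\mathfrak R}\le_{\rm int}\{Q^{\rm mon}_{\le\lambda_0},Q^{1\text{-}1}_{\le\lambda_1}\}.$$
Alternative (2) gives $P$ itself and the graphs of addition and multiplication on $P\cong\{0,\dots,q-1\}$. Thus Theorem 1 is [DS, Theorem 1.3], with the bounds of [DS, Theorem 5.3 and Corollary 5.4]. In case (2), finite satisfiability of first-order sentences about a ternary relation reduces to satisfiability in $L(Q_{\mathfrak R})$. That logic is then undecidable by Trakhtenbrot's theorem.

### Earlier work

The only proof of the full theorem that I know is the original one [DS]. It studies a "minority" relation on classes of types and treats arity two separately. Higher arities require a symmetry lemma, Δ-systems, Ramsey's theorem, two forbidden configurations, a chain of sets realizing types, and two applications of Gaifman's theorem. It also quotes the decomposition theorems of [S].

Related structure theorems come from model theory. Laskowski [L] characterized the mutually algebraic theories; see also [LT]. Braunfeld and Laskowski [BL, Theorem 3.2] showed that every other complete theory defines an equivalence relation with infinitely many infinite classes in a unary expansion of some model. A counterpart for graph classes is in [BNOS]. These results are sharper than Theorem 2 below in that they need only unary predicates to obtain the equivalence relation. But the route through [L, BL] uses forking and the Baldwin–Shelah theory of monadic stability, and it does not address $\lambda_0$ and $\lambda_1$.

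### What is new

The contribution is the proof, chiefly Section 2, which replaces Sections 3, 5 and 6 of [DS]. Call $a$ and $b$ *close* if a bounded set meets every tuple on which $R(a,\cdot)$ and $R(b,\cdot)$ disagree. Many pairwise non-close elements immediately give an equivalence relation with many large classes. Otherwise every element is close to one of boundedly many representatives, and this lowers the arity. None of the machinery listed above is needed.

For graphs, closeness is the near-twin relation of [GHLOR]. I keep several ideas from [DS]: the dividing line, induction on arity, coding disjoint tuples by injections, taking the union of small minimal hitting sets, and splitting a relation of bounded degree into injections.

Section 3 makes the paper independent of [S]. Its statements are essentially Shelah's, and Lemmas 5 and 6 follow his ideas. The only external result used to prove Theorem 1 is Gaifman's locality theorem. It serves only to show that the two alternatives exclude each other.

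## 2. The structure theorem

An equivalence relation is *$m$-big* if it has at least $m$ classes of size at least $m$. Call $\mathfrak R$ *tame* if no formula defines, from $R$ and injections, $m$-big equivalence relations for arbitrarily large $m$. In this section injections may have any size. By composition, a family of relations uniformly definable from a tame family and injections is again tame.

**Theorem 2.** *If $\mathfrak R$ is tame, then $R$ is uniformly definable from injections.*

We use tameness through one observation. Given a formula $\varphi(x,y)$ in $R$ and injections, and a set $Y\subseteq U$, call $\{y\in Y:\varphi(x,y)\}$ the *trace* of $x$.

> $(*)$ There is $m=m(\varphi)$ such that, for every member of $\mathfrak R$, every choice of injections and every $Y$, all but fewer than $m2^{|Y|}$ elements have their trace in a list of fewer than $m$ *common* traces.

Indeed, "having the same trace" is defined by a fixed formula from $R$, the injections and $Y$. So for some $m$ it is never $m$-big. Call a trace common if at least $m$ elements have it. There are at most $2^{|Y|}$ traces, which gives $(*)$.

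A *hitting set* of $D\subseteq U^r$ is a set containing an entry of each tuple of $D$. Let $H_k(D)$ be the union of all inclusion-minimal hitting sets of size at most $k$. For fixed $r$ and $k$, it is defined from $D$ by a fixed formula without parameters.

**Lemma 3.** *We have $|H_k(D)|\le kr^k$. If $D$ has a hitting set of size at most $k$, then $H_k(D)$ is a hitting set.*

*Proof.* Order $D$. Starting from $\emptyset$, repeatedly take the first tuple not yet hit and add one of its entries, for at most $k$ steps. This search tree has at most $r^k$ leaves. Every minimal hitting set $X$ of size at most $k$ is a leaf: always choose an entry in $X$. The second assertion is clear. ∎

*Proof of Theorem 2.* We induct on $n$. For $n=1$, $R$ is a set. Let $n=r+1\ge2$, and put $R_a=\{\bar y\in U^r:R(a,\bar y)\}$. All constants below are independent of the member $(U,R)$.

**Step 1: boundedly many representatives.** Apply $(*)$ to the formula $R(y,f_1(x),\dots,f_r(x))$, read as false where some $f_i$ is undefined. This gives $m$. Put
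$$N=2^m,\qquad M=m2^N,\qquad k=rMN^2.$$
Call $a,b$ *close* if $R_a\triangle R_b$ has a hitting set of size at most $k$.

Suppose that $Y$ consists of $N$ pairwise non-close elements. For each pair $\{a,b\}\subseteq Y$ choose $M$ tuples in $R_a\triangle R_b$, so that no two of all the chosen tuples share an entry. This can be done greedily, because at most $k$ elements are ever used. Let $f_i$ send the first entry of each chosen tuple to its $i$th entry. These maps are injections.

By $(*)$, one of the $M$ tuples chosen for $\{a,b\}$ has a first entry whose trace is common. That trace contains exactly one of $a,b$. So fewer than $m$ sets separate all pairs of $Y$. This gives $N\le2^{m-1}$, a contradiction.

A maximal set $C$ of pairwise non-close elements therefore has size less than $N$. Choose $c:U\to C$ with $c(a)$ close to $a$. The map $c$ is uniformly definable from its fibres and its values. Put
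$$H(a)=H_k\bigl(R_a\triangle R_{c(a)}\bigr).$$
The relation $y\in H(x)$ is uniformly definable from $R$ and injections. By Lemma 3, $|H(a)|\le h:=kr^k$, and
$$R(a,\bar y)\iff R(c(a),\bar y)\qquad\text{whenever no entry of $\bar y$ lies in }H(a).\tag{A}$$

**Step 2: covering $H$ by injections and constants.** Apply $(*)$ to the formula $y\in H(x)$, obtaining $m'$. Put $p=hm'$ and $d=m'2^p$. Call $y$ *heavy* if $y\in H(a)$ for at least $d$ elements $a$.

Suppose that $Y$ consists of $p$ heavy elements. By $(*)$, each of them lies in a common trace. But fewer than $m'$ traces of size at most $h$ cannot cover $Y$. So there are fewer than $p$ heavy elements.

Consider the pairs $(a,y)$ with $y\in H(a)$ and $y$ not heavy. Each shares its first coordinate with fewer than $h$ others, and its second with fewer than $d$ others. Greedy colouring splits them into at most $h+d$ injections. Add one constant map for each heavy element. We obtain boundedly many partial maps $g_j$, each injective or constant, such that
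$$\text{every element of $H(a)$ equals some }g_j(a).\tag{B}$$

**Step 3: lowering the arity.** Let $R_{ij}$ be the $(n-1)$-ary relation
$$R(x,y_1,\dots,y_{i-1},g_j(x),y_{i+1},\dots,y_r).$$
The relations $R_{ij}$ and $R_b$, for $b\in C$, are uniformly definable from $R$ and injections, so they form a tame family. By induction they are uniformly definable from injections alone.

These boundedly many relations, with the maps $c$ and $g_j$, define $R$. If $y_i=g_j(x)$ for some $i,j$, then $R_{ij}$ gives the truth value of $R(x,\bar y)$. Otherwise $R_{c(x)}$ gives it, by (A) and (B). ∎

## 3. Sets and injections from copies of $R$

This section does not assume tameness. Its definitions are uniform over all finite structures $(U,R)$ of arity $n$.

**Lemma 4.** *For fixed $K$, all sets of size at most $K(s+1)$ are uniformly definable from copies of $R$.*

*Proof.* Parameters handle bounded $s$, so assume $s\ge2(n+2)^2$. Put $k=\lfloor s/(n+2)^2\rfloor$. It suffices to define one set $X$ with $|X|\ge k$ and $|U\setminus X|\ge k$. Every set of size at most $k$ is then a difference of two copies of $X$, and boundedly many unions finish the proof.

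We induct on $n$. For $n=1$ take $X=R$. Let $n\ge2$, so that $k\le s/16$. A *section* of $R$ is an $(n-1)$-ary relation obtained by fixing one coordinate. If some section $R'$ has $s(R')\ge s/(16n)$, apply induction to $R'$, whose copies are sections of copies of $R$.

Otherwise every transposition $\tau=(a\,b)$ satisfies
$$s(R\triangle\tau R)\le 2+2n\cdot\frac{s}{16n}\le\frac s4.\tag{C}$$
Indeed, every tuple of $R\triangle\tau R$ contains $a$ or $b$. So $\{a,b\}$, together with supports of the $2n$ sections at $a$ and $b$, is a support.

Successively choose pairs $P_i$ of non-twins, with transpositions $\tau_i$ and tuples $\bar c_i\in R\triangle\tau_iR$, so that $P_i$ avoids all earlier pairs and tuples. This is possible while fewer than $s$ elements have been used, hence for at least $s/(n+2)$ steps. Now work backwards: keep the last index, discard the at most $n$ earlier indices whose pairs meet its tuple, and repeat. After renumbering, we have $k$ disjoint pairs such that $P_i$ avoids $\bar c_j$ whenever $i\ne j$.

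Put $D_j=R\triangle\tau_1\cdots\tau_jR$ for $0\le j\le k$. Each $\bar c_i$ lies in $D_k$. We claim that $s(D_k)\ge k$. A smaller support $S$ would miss some $P_i$. Exchange the elements of $P_i$ with two elements outside $S$, $\bar c_i$ and all the pairs. There is room, since $3k+n+2\le s\le|U|$. This turns $\bar c_i$ into a tuple of $D_k$ fixed by every $\tau_j$, which is impossible.

We have $s(D_0)=0$, and $D_j\triangle D_{j-1}$ is a copy of $R\triangle\tau_jR$. So (C) gives $s(D_j)\le s(D_{j-1})+s/4$. The first $j$ with $s(D_j)\ge k$ therefore satisfies
$$k\le s(D_j)\le k+s/4\le |U|/2.$$
Take $X$ to be a largest twin class of $D_j$. Its complement has size $s(D_j)$, and it is defined from two copies of $R$ and one parameter. ∎

Call $(A,B)$ a *separating pair* if $A$ and $B$ are disjoint, the elements of $B$ have distinct types over $A$, and $|A|\le n|B|$. Then $|B|\le\lambda_1$.

There is a separating pair with $|B|=\lambda_1$. To see this, take $\lambda_1$ elements with distinct types over some set. Two distinct types already differ over at most $n-1$ parameters. Keep adding such parameters to an initially empty $A$; each addition increases the number of types realized in $B$.

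**Lemma 5.** $\lambda_1\le t\le n(n+2)\lambda_1$.

*Proof.* Twins outside $A$ have the same type over $A$, so $\lambda_1\le t$.

For $j=1,\dots,n$ in turn, choose a separating pair $(A_j,B_j)$ with $B_j$ disjoint from the earlier $B_i$ and as large as possible. The set $W=\bigcup_j(A_j\cup B_j)$ has size at most $n(n+1)\lambda_1$.

Suppose that distinct $a,b\notin W$ have the same type over $W$. We claim that they have the same type over $U\setminus\{a,b\}$. If not, their types differ over a set $F$ of at most $n-1$ elements, and $F$ misses some $B_j$. Delete from $B_j$ the element, if any, that has their type over $A_j$. Then add $a,b$ to $B_j$ and add $F$ to $A_j$. This contradicts the maximality of $B_j$.

Partition $U\setminus W$ into at most $\lambda_1$ classes by type over $W$, and let $Z$ be one of them. By the claim, membership of a tuple in $R$ is unchanged when all occurrences of some $a\in Z$ are replaced by some $b\in Z$ absent from the tuple. If $|Z|>n$, a transposition within $Z$ acts on any tuple by at most three such replacements, using a spare element of $Z$. So $Z$ either lies in one twin class or has at most $n$ elements. Hence $t\le|W|+n\lambda_1$. ∎

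**Lemma 6.** *For fixed $K$, all injections and sets of size at most $Kt$ are uniformly definable from copies of $R$.*

*Proof.* Take a separating pair $(A,B)$ with $|B|=\lambda_1$. Since $\lambda_1\le t\le s+1$, Lemma 4 defines $A$ and all subsets of $B$. Let $f$ be an injection with domain and range in $B$. Extend it to a permutation $\pi$ fixing $U\setminus B$ pointwise. Then
$$f(x)=y\iff x\in\operatorname{dom}f,\ \ y\in B,\ \text{ and }\ \operatorname{tp}_R(x/A)=\operatorname{tp}_{\pi R}(y/A).$$
The right side is first-order in $R,\pi R,A,B$ and $\operatorname{dom}f$.

By passing to a copy of $R$, we can take $B$ to be any set of size $\lambda_1$. This covers all injections of size at most $\lambda_1/2$, and parameters cover those of size one. By Lemma 5, an injection of size at most $Kt$ is a union of boundedly many of these. ∎

## 4. Proof of Theorem 1

### Big equivalence relations give (2)

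**Lemma 7.** *Suppose that for arbitrarily large $m$, one fixed formula defines from copies of $R$ an $m$-big equivalence relation $E$ on a subset of $U$, in some member with $t\ge m$. Then (2) holds, without parameters.*

*Proof.* Given $q$, take $m>\max(q^3,2n^2)$. Let $P$ consist of representatives of $q$ classes of size at least $m$, and let $T\subseteq P^3$. For each $(a,b,c)\in T$ choose $u\mathrel Ea$, $v\mathrel Eb$ and $w\mathrel Ec$, so that different triples receive different $u$'s, different $v$'s and different $w$'s. Put $f(u)=v$ and $g(u)=w$. Then
$$T(x,y,z)\iff x,y,z\in P\ \wedge\ \exists u\,\bigl(x\mathrel Eu\wedge y\mathrel Ef(u)\wedge z\mathrel Eg(u)\bigr).$$
The set $P$ and the injections $f,g$ have size at most $q^3\le t$, so Lemma 6 defines them. This gives a formula $\theta$, possibly with parameters.

To remove them, take non-twins $a,b$. The relation $R\triangle(a\,b)R$ is nonempty and has the hitting set $\{a,b\}$. By Lemma 3, the set $X=H_2(R\triangle(a\,b)R)$ satisfies $1\le|X|\le2n^2<|U|$. It is defined from two copies of $R$ without parameters, and every singleton is a difference of two copies of $X$. ∎

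### If (2) fails, then (1) holds

Assume that (2) fails. By Lemma 7, there is $K\ge n$ such that the twin relation is never $K$-big. In each member choose a set $V$ containing $\min(K,|Z|)$ elements of each twin class $Z$. Then $|V|\le Kt$.

The family of induced structures $(V,R|_V)$ is tame. Otherwise one formula would define $m$-big equivalence relations on $V$, for arbitrarily large $m$, from $R|_V$ and injections on $V$. By Lemma 6, these relations would be uniformly definable from copies of $R$. Also $m^2\le|V|\le Kt$, so $t\ge m$ once $m\ge K$. Lemma 7 would then give (2).

By Theorem 2, $R|_V$ is uniformly definable from $V$ and injections on $V$. By Lemma 5, each injection on $V$, including the identity, is a union of boundedly many injections of size at most $\lambda_1$.

It remains to recover $R$. Let $Z_1,\dots,Z_e$ be the twin classes not contained in $V$, largest first. Each has more than $K$ elements, so $e<K$. For $j\ge2$ we have $|Z_j|\le s$ and $|Z_j|\le|U|/2$, hence $|Z_j|\le\lambda_0$. If $e\ge1$, then
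$$Z_1=(Z_1\cap V)\cup\bigl(U\setminus(V\cup Z_2\cup\dots\cup Z_e)\bigr).$$
So all the $Z_j$ are uniformly definable from the objects allowed in (1).

Now $R(\bar x)$ holds if and only if there is $\bar v\in R|_V$ such that:

- $x_i=x_j\iff v_i=v_j$ for all $i,j$; and
- for each $i$, either $x_i=v_i$, or $x_i$ and $v_i$ lie in the same $Z_j$.

Indeed, some $\bar v\in V^n$ satisfies these two conditions, because $|Z_j\cap V|\ge n$. Any such $\bar v$ is the image of $\bar x$ under a permutation preserving each twin class, and such permutations preserve $R$.

This proves (1). Each parameter $a$ can be replaced by the injection $\{(a,a)\}$, since $\lambda_1\ge1$.

### The alternatives exclude each other

The *Gaifman graph* of a structure joins elements that occur together in a tuple of one of its relations. Gaifman's theorem [G] implies the following. For each first-order formula $\varphi(x,y)$ there is $\rho$ such that, within any one structure, the truth of $\varphi(a,b)$ depends only on the isomorphism type of the radius-$\rho$ neighbourhood of $(a,b)$, with $a$ and $b$ marked.

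Suppose that (1) holds and that copies of $R$ uniformly define linear orders on arbitrarily large sets $P$. The latter follows from (2), and already from uniformly defining arbitrarily long initial segments of arithmetic. Then one formula $\varphi(x,y)$ defines such orders from a fixed number of injections.

The Gaifman graphs of these structures have bounded degree. So balls of any fixed radius have bounded size and boundedly many isomorphism types. A large enough $P$ therefore contains elements $a,b$ at distance greater than $2\rho+1$ whose radius-$\rho$ balls are isomorphic, with centres marked. Locality gives $\varphi(a,b)\iff\varphi(b,a)$, which is impossible in a linear order. This completes the proof of Theorem 1. ∎

## References

[BL] S. Braunfeld and M. C. Laskowski, *Worst case expansions of complete theories*, arXiv:2107.10920.

[BNOS] S. Braunfeld, J. Nešetřil, P. Ossona de Mendez and S. Siebertz, *On first-order transductions of classes of graphs*, arXiv:2208.14412.

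[DS] M. Doron and S. Shelah, *A dichotomy in classifying quantifiers for finite models*, J. Symbolic Logic 70 (2005), 1297–1324. Numbering follows arXiv:math/0405091.

[G] H. Gaifman, *On local and non-local properties*, Proceedings of the Herbrand Symposium, North-Holland, 1982, 105–135.

[GHLOR] J. Gajarský, P. Hliněný, D. Lokshtanov, J. Obdržálek and M. S. Ramanujan, *A new perspective on FO model checking of dense graph classes*, arXiv:1805.01823.

[L] M. C. Laskowski, *Mutually algebraic structures and expansions by predicates*, arXiv:1206.6023.

[LT] M. C. Laskowski and C. A. Terry, *Uniformly bounded arrays and mutually algebraic structures*, arXiv:1803.10054.

[S] S. Shelah, *On quantification with a finite universe*, arXiv:math/9809201.
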